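\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}[theorem]{Step}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Regularity for the relativistic heat equation]{Sharp regularity result and singular examples for the relativistic heat equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the regularity of solutions to the relativistic heat equation of Rosenau and Brenier in the interior of their support. Suppose that the initial datum is positive on a convex body, vanishes outside it, and has modulus of continuity $o(r^{1/3})$ on it. We prove, in every dimension, that the solution is smooth behind its front at all positive times. In dimensions two and higher, this was known for log-concave data. Examples show that $o(r^{1/3})$ cannot be replaced by $O(r^{1/3})$ and that the convexity assumption cannot be removed.
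\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $n\ge1$ and $u_0\in L^1(\R^n)\cap L^\infty(\R^n)$ be nonnegative. The relativistic heat equation, with the viscosity and the speed of light normalized to $1$, is
\begin{equation}\label{Eq1}
\left\{\begin{aligned}
&\partial_tu=\divergence\bigg(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\bigg)&&\text{in }\R^n\times(0,\infty)\\
&u(\cdot,0)=u_0&&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
It was proposed by Rosenau~\cite{Ros} as a model of diffusion with bounded speed. Brenier~\cite{Bre} derived it from optimal transport with a relativistic cost (see also McCann and Puel~\cite{McCPue}). Unlike the heat equation, it has solutions with jumps, and these jumps travel at speed $1$. We refer to~\cite{CCCSS1} for a survey.

\smallskip
For every bounded open set $\Omega\subset\R^n$, we write
$$D_\Omega:=\big\{(x,t)\in\R^n\times(0,\infty):\ \dist(x,\Omega)<t\big\}.$$
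In this paper, the solution of \eqref{Eq1} always means the entropy solution given by the following theorem:

\begin{theorem}\label{Th0}
(Andreu, Caselles, and Maz\'on~\cite{ACM1}; Andreu, Caselles, Maz\'on, and Moll~\cite{ACMM})
For every nonnegative $u_0\in L^1(\R^n)\cap L^\infty(\R^n)$, the problem \eqref{Eq1} has a unique entropy solution $u\in C^0([0,\infty),L^1(\R^n))$. Any two such solutions satisfy
\begin{equation}\label{Eq2}
\|(u(\cdot,t)-\widetilde u(\cdot,t))_+\|_{L^1}\le\|(u_0-\widetilde u_0)_+\|_{L^1}\qquad\forall t\ge0.
\end{equation}
If $u_0$ is bounded away from zero on a bounded open set $\Omega$ and vanishes outside $\Omega$, then the support of $u$ is $\overline{D_\Omega}$.
\end{theorem}

A basic question is whether $u$ is a classical solution in $D_\Omega$, that is, behind its front. Andreu, Caselles, and Maz\'on~\cite{ACM2} gave a positive answer for log-concave data on convex sets, by proving that log-concavity is preserved. For $n=1$, Carrillo, Caselles, and Moll~\cite{CCM} obtained regularity for data which are locally Lipschitz in their support (see also~\cite{CCCSS2}). Their method uses the mass coordinate, which is specific to dimension one. For $n\ge2$, the question appears to have remained open without log-concavity, even for smooth positive data on a closed ball.

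\smallskip
We answer this question for convex sets in all dimensions, and we find how much regularity of $u_0$ is needed. For a function $\psi$ on a set $U$, we let
$$\omega_\psi(r):=\sup\big\{|\psi(x)-\psi(y)|:\ x,y\in U\text{ and }|x-y|\le r\big\}.$$

\begin{theorem}\label{Th1}
Let $n\ge1$, $\Omega\subset\R^n$ be a bounded convex open set, $\psi\in C^0(\overline\Omega)$, and $u_0=e^\psi\one_\Omega$. Then the solution $u$ of \eqref{Eq1} is positive and continuous in $D_\Omega$. If moreover
\begin{equation}\label{Eq3}
\omega_\psi(r)=o\big(r^{1/3}\big)\qquad\text{as }r\to0,
\end{equation}
then $u\in C^\infty(D_\Omega)$.
\end{theorem}

Theorem~\ref{Th1} follows from a local result, in which $u_0$ is restricted only near the base of a backward light cone. Log-concave functions are allowed to vanish, so they include the indicator functions of convex sets.

\begin{theorem}\label{Th2}
Let $n\ge1$, $x_1\in\R^n$, $0<t_1<r_1$, and $u_0\in L^1(\R^n)\cap L^\infty(\R^n)$ be nonnegative. Assume that $u_0=e^\psi g$ in $B(x_1,r_1)$, where $g$ is bounded and log-concave and $\psi$ satisfies \eqref{Eq3} in this ball. Assume also that $u_0$ does not vanish almost everywhere in $B(x_1,t_1)$. Then the solution of \eqref{Eq1} is positive and smooth in a neighborhood of $(x_1,t_1)$.
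\end{theorem}

Taking $g=1$ and moving the initial time, we deduce an interior regularity statement for arbitrary data. A solution is smooth in every open set where it is positive, continuous, and H\"older continuous in $x$ with an exponent greater than $1/3$.

\smallskip
Theorems~\ref{Th1} and~\ref{Th2} are proved in Section~\ref{Sec2} by doubling the variables. This method goes back to Kruzhkov~\cite{Kru} and was developed for moduli of continuity by Andrews and Clutterbuck~\cite{AndClu}. It cannot be applied with the usual distance, because $\log u$ has an infinite jump at the front. We instead compare the value of $u$ at $x$ with its values at points obtained by moving $x$ toward an expanding ball contained in the support. The length of the displacement depends on $x$, as in the sup-convolutions of Caffarelli~\cite{Caf}. The two points then have different diffusion coefficients, and we weight the second variation by their square roots. For this device, see Ishii and Lions~\cite{IshLio} and, for an equation with the same structure as \eqref{Eqv} below, V\'etois~\cite{Vet}.

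\smallskip
The next result shows that \eqref{Eq3} is optimal in every dimension:

\begin{theorem}\label{Th3}
Let $n\ge1$, $\Omega\subset\R^n$ be a nonempty bounded convex open set, and $\lambda>0$. Then there exist $\tau>0$ and $\psi\in C^0(\overline\Omega)$ such that
$$\omega_\psi(r)\le\lambda r^{1/3}\qquad\forall r>0$$
and the solution $u$ of \eqref{Eq1} with $u_0=e^\psi\one_\Omega$ has the following property: for all $t\in[0,\tau]$ and $\alpha>1/3$, the function $u(\cdot,t)$ does not belong to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{theorem}

Without convexity, even smooth data can produce jumps behind the front:

\begin{theorem}\label{Th4}
Let $\Omega\subset\R^n$ be a bounded open set of class $C^2$, $x_0\in\partial\Omega$, $\nu$ be the outward unit normal at $x_0$, and $H:=\{x:\langle x-x_0,\nu\rangle>0\}$. Assume that $\Omega\cap H\ne\emptyset$ and $x_0\notin\overline{\Omega\cap H}$. Then $(x_0+t\nu,t)\in D_\Omega$ for all large $t$. Moreover, for every $T>0$, there exists $\psi\in C^\infty(\R^n)$ such that the solution $u$ of \eqref{Eq1} with $u_0=e^\psi\one_\Omega$ has the following property: for all $t\in(0,T]$, no representative of $u(\cdot,t)$ is continuous at $x_0+t\nu$.
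\end{theorem}

Theorem~\ref{Th4} applies, for instance, to two separated balls and, when $n\ge2$, to two balls joined by a thin neck. Theorems~\ref{Th3} and~\ref{Th4} are proved in Section~\ref{Sec3} by means of barriers with vertical tangents. The mechanism behind Theorem~\ref{Th3} is a waiting time. Where the graph of $\log u$ is steep, the inverse of its slope, seen as a function of the height, approximately solves a porous medium equation. Our barriers correspond to the quadratic waiting-time profile of that equation (see Aronson~\cite{Aro}). For the persistence of singularities in one-dimensional equations with bounded flux, see Bertsch and Dal Passo~\cite{BerDal}.

\section{Proofs of Theorems~\ref{Th1} and~\ref{Th2}}\label{Sec2}

We first reduce the problem to estimates on smooth solutions. For $p\in\R^n$, we set
$$W(p):=\sqrt{1+|p|^2},\quad A(p):=\frac1{W(p)}\Big(I-\frac{p\otimes p}{W(p)^2}\Big),\quad F(p):=\frac{|p|^2}{W(p)}\,.$$
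A smooth positive function $u$ solves the equation in \eqref{Eq1} if and only if $v=\log u$ solves
\begin{equation}\label{Eqv}
\cP v:=\partial_tv-\tr\big(A(\nabla v)\nabla^2v\big)-F(\nabla v)=0.
\end{equation}
Let $\rho_k$ be a nonnegative mollifier supported in $B(0,1/k)$, and define
\begin{equation}\label{Approx}
u_{0,k}:=\rho_k*\big(u_0\one_{B(0,k)}\big)+k^{-1}e^{-\sqrt{1+|x|^2}}\quad\text{and}\quad v_{0,k}:=\log u_{0,k}.
\end{equation}
All the derivatives of $v_{0,k}$ of positive order are bounded. The equation \eqref{Eqv} is invariant under translations and under the addition of constants. Hence the maximum principle gives the a priori bound $|\nabla v|\le\sup|\nabla v_{0,k}|$, and \eqref{Eqv} is uniformly parabolic in this range of gradients. The classical theory (see~\cite[Chapter~V]{LSU}), applied to $v-v_{0,k}$, therefore provides a smooth solution $v_k$ of \eqref{Eqv} in $\R^n\times[0,\infty)$ with $v_k(\cdot,0)=v_{0,k}$. On bounded time intervals, $v_k-v_{0,k}$ and its derivatives are bounded.

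\smallskip
Thus $e^{v_k}$ is a positive classical solution which decays exponentially in $x$, together with its derivatives. By the chain rule, it is the entropy solution with datum $u_{0,k}$. Since $u_{0,k}\to u_0$ in $L^1(\R^n)$, \eqref{Eq2} yields
\begin{equation}\label{Conv}
\sup_{t\ge0}\big\|e^{v_k(\cdot,t)}-u(\cdot,t)\big\|_{L^1}\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}

We will control the size of $v_k$ by comparison with hemispheres, as Concus and Finn~\cite{ConFin} did for capillary surfaces. Related barriers for \eqref{Eq1} appear in~\cite{ACMM}.

\begin{lemma}\label{Lem1}
Let $v$ be a smooth solution of \eqref{Eqv} in $\R^n\times[0,\infty)$. Let $x_0\in\R^n$, $\delta,t>0$, and $E:=\delta+(1+n/\delta)t$. Then
\begin{align}
\inf_{B(x_0,\delta+t)}v(\cdot,t)&\ge\inf_{B(x_0,\delta)}v(\cdot,0)-E,\label{Lower}\\
\sup_{B(x_0,\delta)}v(\cdot,t)&\le\sup_{B(x_0,\delta+t)}v(\cdot,0)+E.\label{Upper}
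\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
We consider $f(x,s):=\sqrt{R(s)^2-|x-x_0|^2}$ on the compact set where $0\le s\le t$ and $|x-x_0|\le R(s)$. The inward slope of $f$ is infinite on the lateral boundary. Hence the sum of $f$ and a smooth function has no maximum point there.

If $R(s)=\delta+s$, then $\cP f=(f+n)/R<1+n/\delta$ for $s>0$. Therefore $f-(1+n/\delta)s-v$ attains its maximum at $s=0$, which gives \eqref{Lower}. If $R(s)=\delta+t-s$, then $\cP(-f)=(f-n)/R>-n/\delta$ where $f>0$. Therefore $v+f-ns/\delta$ attains its maximum at $s=0$, which gives \eqref{Upper}.
\end{proof}

We now place ourselves under the assumptions of Theorem~\ref{Th2}. The convex set $\{g>0\}\cap B(x_1,t_1)$ has nonempty interior. After a translation, we may thus assume that, for some $\delta>0$,
\begin{equation}\label{Ball}
\overline{B(0,2\delta)}\subset B(x_1,t_1)\qquad\text{and}\qquad m:=\inf_{B(0,2\delta)}g>0.
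\end{equation}
In particular, $|x_1|<t_1$. We fix $\eta\in(0,1)$ so small that $(1-\eta)t_1>|x_1|$ and $(1+\eta)^2t_1+\eta<r_1$. We set $T:=(1+\eta)t_1$ and, for $t\in[0,T]$,
\begin{gather*}
R(t):=\delta+(1-\eta)t,\qquad S(t):=\eta+(1+\eta)(T-t),\\
\chi(x,t):=c_0\big(S(t)^2-|x-x_1|^2\big)_+^2.
\end{gather*}
Here $c_0>0$ is chosen so that $\chi\le1$ and $\chi(R+|x|)\le1$. Note that $R(t_1)>|x_1|$ and $S(0)<r_1$. In the set where $\chi>0$, we have
\begin{equation}\label{Cutoff}
|\nabla\chi|\le C_1\sqrt\chi,\qquad|\nabla^2\chi|\le C_1,\qquad\partial_t\chi+|\nabla\chi|\le-4\eta^2\sqrt{c_0\chi}.
\end{equation}
The letter $C_1$ stands for constants which depend only on $n$, $x_1$, $t_1$, $\delta$, $\eta$, and $c_0$. We let $\sigma_0\in(0,1)$ be such that $S(0)+\sigma_0<r_1$. We will take $\sigma_0$ small in terms of these same quantities. The letters $c$ and $C$ stand for positive constants which may in addition depend on $\sigma_0$.

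\smallskip
For $\sigma\in[0,\sigma_0)$ and $t\in[0,T]$, we define $\kappa:=\kappa_0+\kappa_1$, where
\begin{gather*}
\kappa_0(\sigma,t):=a(t)\sigma^{1/3}+b(t)\sigma(4\sigma_0-\sigma),\qquad\kappa_1(\sigma):=\frac{\sigma^3}{\sigma_0-\sigma}\,,\\
a(t):=a_0(1-2t/t_1)_+^2,\qquad b(t):=b_0+b_1t.
\end{gather*}
The numbers $a_0,b_1>0$ and $b_0\ge1/(2\sigma_0)$ will be chosen at the end of the proof. The constants $C_1$, $c$, and $C$ depend neither on them nor on $k$. We write primes for derivatives in $\sigma$. For $0<\sigma<\sigma_0$, we have
\begin{equation}\label{Kappa}
\kappa_0'\ge1,\qquad-\kappa_0''\ge\frac{\kappa_0'}{2\sigma_0},\qquad\kappa_1',\kappa_1''\ge0,\qquad\kappa_1'+\kappa_1''\le C\sigma(\kappa')^3.
\end{equation}
For the last inequality, note that $\kappa'\ge1+\kappa_1'$ and that $\kappa_1'+\kappa_1''=O(\sigma)$ as $\sigma\to0$. As $\sigma\to\sigma_0$, the functions $\kappa_1'$ and $\kappa_1''$ are of order $(\sigma_0-\sigma)^{-2}$ and $(\sigma_0-\sigma)^{-3}$, respectively.

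\smallskip
We write $v:=v_k$ and define
\begin{gather*}
Z(x,\sigma,\xi,t):=v(x,t)-v(y,t)-\kappa(\sigma,t),\\
y:=x+\sigma\chi(x,t)\big(R(t)\xi-x\big)
\end{gather*}
for $t\in[0,T]$, $|x-x_1|\le S(t)$, $\sigma\in[0,\sigma_0)$, and $|\xi|\le1$. Our goal is to prove that $Z\le0$. We begin with the initial time.

\begin{step}\label{St1}
For every $a_0>0$, there exists $b_0\ge1/(2\sigma_0)$, independent of $k$, such that $Z\le0$ at $t=0$ for all large $k$.
\end{step}

\begin{proof}[Proof of Step~\ref{St1}]
Let $|z|\le1/k$ and $\theta:=\sigma\chi(x,0)\le\sigma$. Since $|x-y|\le\sigma$, both $x-z$ and $y-z$ lie in $B(x_1,r_1)$ for large $k$. Moreover,
$$y-z=(1-\theta)(x-z)+\theta(\delta\xi-z)\quad\text{and}\quad\delta\xi-z\in B(0,2\delta).$$
With $M:=\sup g$, log-concavity and \eqref{Ball} give
$$g(y-z)\ge g(x-z)^{1-\theta}m^\theta\ge(m/M)^\sigma g(x-z).$$
Setting $L:=1+\log(M/m)$, we deduce that
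$$u_0(x-z)\le e^{\omega_\psi(\sigma)+L\sigma}u_0(y-z).$$
This inequality is linear in $u_0$, so we can integrate it against $\rho_k(z)$. The last term of $u_{0,k}$ in \eqref{Approx} satisfies the same inequality because its logarithm is $1$-Lipschitz. Hence
$$v_{0,k}(x)-v_{0,k}(y)\le\omega_\psi(\sigma)+L\sigma.$$
By \eqref{Eq3}, there exists $L'>0$ such that $\omega_\psi(\sigma)\le a_0\sigma^{1/3}+L'\sigma$ on $[0,\sigma_0]$. It then suffices to take $3\sigma_0b_0\ge L+L'$.
\end{proof}

From now on, $b_0$ and $k$ are as in Step~\ref{St1}. Suppose that $\sup Z>0$. Since $\kappa_1\to\infty$ as $\sigma\to\sigma_0$, the supremum is attained at some point $(x,\sigma,\xi,t)$. At this point, $t>0$ by Step~\ref{St1}. We also have $y\ne x$, so that $\sigma>0$ and $\chi>0$. All the quantities below are evaluated at this point. We set
\begin{gather*}
p:=\nabla v(x,t),\qquad q:=\nabla v(y,t),\qquad w:=R\xi-x,\qquad d:=\langle w,\xi\rangle,\\
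Jh:=(1-\sigma\chi)h+\sigma\langle\nabla\chi,h\rangle w\qquad\forall h\in\R^n,
\end{gather*}
so that $J$ is the differential of $y$ with respect to $x$.

\smallskip
The condition $\partial_\sigma Z=0$ reads $-\chi\langle q,w\rangle=\kappa'$, and so $q\ne0$. Since $\nabla_\xi Z=-\sigma\chi Rq$, maximality in $\xi$ forces $\xi=-q/|q|$. Keeping $\xi$ and $t$ fixed, we introduce the function
$$\zeta(x'):=\chi(x',t)\big(R(t)-\langle x',\xi\rangle\big),$$
whose value at $x$ is $\chi d$. Using also $\nabla_xZ=0$, we arrive at
\begin{equation}\label{First}
|q|\zeta=-\chi\langle q,w\rangle=\kappa'\qquad\text{and}\qquad p=J^Tq=-|q|(\xi+\sigma\nabla\zeta).
\end{equation}
In particular, $d>0$, $0<\zeta\le1$, and $|q|\ge\kappa'\ge1$. Furthermore, $\nabla\zeta=d\nabla\chi-\chi\xi$, and \eqref{Cutoff} gives
\begin{equation}\label{Small}
|\nabla\zeta|\le C_1\sqrt\chi,\qquad|\nabla^2\zeta|\le C_1,\qquad|J-I|\le C_1\sigma\sqrt\chi.
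\end{equation}
We take $\sigma_0$ so small that $|J-I|\le1/2$. Then $|q|/2\le|p|\le3|q|/2$.

\smallskip
Let $X:=\nabla^2v(x,t)$ and $Y:=\nabla^2v(y,t)$. The inequality $\partial_tZ\ge0$ and the equation \eqref{Eqv} give
\begin{equation}\label{Time}
\partial_t\kappa\le E_1+E_2,
\end{equation}
where
\begin{align*}
E_1&:=F(p)-F(q)+\sigma|q|\big(d\,\partial_t\chi+(1-\eta)\chi\big),\\
E_2&:=\tr(A(p)X)-\tr(A(q)Y).
\end{align*}

The estimate of $E_1$ uses the fact that $R$ increases more slowly, and $S$ decreases more quickly, than the speed of light.

\begin{step}\label{St2}
If $\sigma_0$ is small, then $E_1\le C\sigma-c\,\sigma\kappa'\zeta^{-1/3}$.
\end{step}

\begin{proof}[Proof of Step~\ref{St2}]
The function $r\mapsto r^2/\sqrt{1+r^2}-r$ is Lipschitz with respect to $\log r$. Hence \eqref{First} and \eqref{Small} give
\begin{align*}
F(p)-F(q)&\le|p|-|q|+C\sigma\\
&\le\sigma|q|\Big(\langle\nabla\zeta,\xi\rangle+\frac\sigma2|\nabla\zeta|^2\Big)+C\sigma\\
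&\le\sigma|q|\big(d|\nabla\chi|-\chi+C_1\sigma\chi\big)+C\sigma.
\end{align*}
We take $C_1\sigma_0\le\eta/2$. By \eqref{Cutoff} and the identity $|q|\chi d=\kappa'$, we obtain
$$E_1\le C\sigma-c\,\sigma|q|\big(d\sqrt\chi+\chi\big)=C\sigma-c\,\sigma\kappa'\big(\chi^{-1/2}+d^{-1}\big).$$
The result follows since $\chi^{-1/2}+d^{-1}\ge(\chi^{-1/2})^{2/3}(d^{-1})^{1/3}=\zeta^{-1/3}$.
\end{proof}

The smoothing effect comes from the concavity of $\kappa_0$, through the next estimate.

\begin{step}\label{St3}
If $\sigma_0$ is small, then $E_2\le C\sigma-c\,\zeta|\kappa_0''|(\kappa')^{-3}$.
\end{step}

\begin{proof}[Proof of Step~\ref{St3}]
We equip $\R^n$ with the Euclidean norm
$$\|h\|^2:=\langle A(p)^{-1}h,h\rangle=W(p)\big(|h|^2+\langle p,h\rangle^2\big).$$
Since $|q|/2\le W(p)\le2|q|$, we have
\begin{equation}\label{Norm}
\tfrac12\|h\|^2\le|q|\big(|h|^2+\langle p,h\rangle^2\big)\le2\|h\|^2\qquad\forall h\in\R^n.
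\end{equation}
Let $h\in\R^n$, $s\in\R$, and $\mu\perp\xi$. We restrict $Z(\cdot,t)$ to the curve
$$r\longmapsto\Big(x+rh,\ \sigma+rs,\ \frac{\xi+r\mu}{|\xi+r\mu|}\Big).$$
At $r=0$, the first two derivatives of $y$ along this curve satisfy
\begin{align*}
\dot y&=Jh+s\chi w+\sigma\chi R\mu,\\
\langle\ddot y,\xi\rangle&=2s\langle\nabla\zeta,h\rangle+\sigma\nabla^2\zeta(h,h)-\sigma\chi R|\mu|^2.
\end{align*}
The second derivative of $Z$ is nonpositive and $q=-|q|\xi$. Together with \eqref{Small} and \eqref{Norm}, this gives
\begin{multline}\label{Second}
X(h,h)-Y(\dot y,\dot y)\\
\le\kappa''s^2+\sigma\chi R|q||\mu|^2-2s|q|\langle\nabla\zeta,h\rangle+C\sigma\|h\|^2.
\end{multline}
We set $\widehat Y:=J^TYJ$ and use \eqref{Second} in two ways.

\smallskip
First, we claim that
\begin{equation}\label{Pair}
X(h,h)-\widehat Y(h+e,h+e)\le C\sigma\|h\|^2+\frac{C}{\sigma\chi}\|e\|^2\qquad\forall h,e\in\R^n.
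\end{equation}
Since $d>0$, we can write $Je=s\chi w+\sigma\chi R\mu$ with $\mu\perp\xi$, and then $\dot y=J(h+e)$. Taking the scalar product of $Je$ with $q$ and using \eqref{First}, we find that $s=-\langle p,e\rangle/\kappa'$. Recall that $1\le\kappa'\le|q|$ and $\chi|w|\le1$. It follows from \eqref{Norm} that
$$(\kappa')^3s^2\le2\|e\|^2,\qquad|q|s^2\le2\|e\|^2,\qquad|q|(\sigma\chi R|\mu|)^2\le C\|e\|^2.$$
By \eqref{Kappa}, the first term on the right-hand side of \eqref{Second} is at most $\kappa_1''s^2\le C\|e\|^2$. The second term is at most $C\|e\|^2/(\sigma\chi)$ since $R\ge\delta$. The third term is at most $C\|e\|\|h\|\le C\sigma\|h\|^2+C\|e\|^2/\sigma$. This proves \eqref{Pair}.

\smallskip
Second, we observe that $w$ is an eigenvector of $J$, with an eigenvalue $j\in[1/2,3/2]$. We apply \eqref{Second} with
$$h=h_0:=\chi w/j,\qquad s=-2,\qquad\mu=0,$$
so that $\dot y=-Jh_0$. Since $\langle\nabla\zeta,w\rangle=d(\langle\nabla\chi,w\rangle-\chi)$, we have
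$$4|q||\langle\nabla\zeta,h_0\rangle|\le C_1|q|\chi d=C_1\kappa'.$$
We take $C_1\sigma_0\le1$. Then \eqref{Kappa} gives $C_1\kappa_0'\le2|\kappa_0''|$ and
\begin{align*}
(X-\widehat Y)(h_0,h_0)&\le4\kappa''+C_1\kappa'+C\sigma\|h_0\|^2\\
&\le-2|\kappa_0''|+C\sigma(\kappa')^3+C\sigma\|h_0\|^2.
\end{align*}
We have $|h_0|\le2$ and, by \eqref{First}, $\langle p,h_0\rangle=-\kappa'$. Hence \eqref{Norm} shows that $\|h_0\|^2$ is comparable to $|q|(\kappa')^2=(\kappa')^3/\zeta$. Since $\zeta\le1$, the vector $h_1:=h_0/\|h_0\|$ satisfies
$$(X-\widehat Y)(h_1,h_1)\le C\sigma-c\,\zeta|\kappa_0''|(\kappa')^{-3}.$$
We complete $h_1$ to a basis $(h_i)$ which is orthonormal for $\|\cdot\|$. For any such basis, $A(p)=\sum_ih_i\otimes h_i$. Applying \eqref{Pair} with $e=0$ to $h_2,\dotsc,h_n$, we obtain
\begin{equation}\label{Gain}
\tr\big(A(p)(X-\widehat Y)\big)\le C\sigma-c\,\zeta|\kappa_0''|(\kappa')^{-3}.
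\end{equation}

It remains to account for the difference between the coefficients at $x$ and at $y$. We have $\tr(A(q)Y)=\tr(\widehat A\widehat Y)$, where $\widehat A:=J^{-1}A(q)J^{-T}$. Since $p=J^Tq$,
$$\langle\widehat A^{-1}h,h\rangle=W(q)\big(|Jh|^2+\langle p,h\rangle^2\big).$$
The large term $\langle p,h\rangle^2$ is the same here as in $\|h\|^2$. By \eqref{Small}, the ratios $|Jh|/|h|$ and $W(q)/W(p)$ differ from $1$ by at most $C_1\sigma\sqrt\chi$. Diagonalizing the two quadratic forms simultaneously, we find a basis $(e_i)$, orthonormal for $\|\cdot\|$, such that
$$\widehat A=\sum_{i=1}^n(1+\varepsilon_i)\,e_i\otimes e_i\qquad\text{with}\qquad|\varepsilon_i|\le C_1\sigma\sqrt\chi\le\frac14,$$
provided $\sigma_0$ is small. Consequently,
$$2E_2=\tr\big(A(p)(X-\widehat Y)\big)+\sum_{i=1}^n\big(X(e_i,e_i)-(1+2\varepsilon_i)\widehat Y(e_i,e_i)\big).$$
By \eqref{Pair} with $h=e_i$ and $e=(\sqrt{1+2\varepsilon_i}-1)e_i$, each term of the sum is at most $C\sigma+C\varepsilon_i^2/(\sigma\chi)\le C\sigma$. Combining this with \eqref{Gain} completes the proof.
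\end{proof}

We are now in a position to prove the two regularity theorems.

\begin{proof}[End of proof of Theorem~\ref{Th2}]
We fix $\sigma_0$ so that Steps~\ref{St2} and~\ref{St3} hold. Since $|\kappa_0''|\ge\frac29a(t)\sigma^{-5/3}$, we have
\begin{align*}
\frac{\sigma\kappa'}{\zeta^{1/3}}+\frac{\zeta|\kappa_0''|}{(\kappa')^3}&\ge\Big(\frac{\sigma\kappa'}{\zeta^{1/3}}\Big)^{3/4}\Big(\frac{\zeta|\kappa_0''|}{(\kappa')^3}\Big)^{1/4}\\
&=\big(\sigma^3|\kappa_0''|\big)^{1/4}\ge\frac12a(t)^{1/4}\sigma^{1/3}.
\end{align*}
Therefore \eqref{Time} and Steps~\ref{St2} and~\ref{St3} give
\begin{equation}\label{Final}
\partial_t\kappa\le C\sigma-c\,a(t)^{1/4}\sigma^{1/3}.
\end{equation}
On the other hand, $da/dt=-4\sqrt{a_0a}/t_1$ and $a\le a_0$, so that
$$\partial_t\kappa\ge3\sigma_0b_1\sigma-4t_1^{-1}a_0^{3/4}a(t)^{1/4}\sigma^{1/3}.$$
The constants in \eqref{Final} do not depend on $a_0$, $b_0$, $b_1$, or $k$. We may thus choose first $a_0$ and $b_1$ such that $4a_0^{3/4}\le c\,t_1$ and $3\sigma_0b_1>C$, and then $b_0$ as in Step~\ref{St1}. With these choices, the last two inequalities contradict each other. Hence $Z\le0$ for all large $k$.

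\smallskip
Now let $t\in[t_1/2,T]$, so that $a(t)=0$. We divide the inequality $Z\le0$ by $\sigma$ and let $\sigma\to0$. This gives
$$\chi(x,t)\big\langle\nabla v_k(x,t),x-R(t)\xi\big\rangle\le4\sigma_0b(T)\qquad\text{for all }|\xi|\le1.$$
Taking the supremum over $\xi$, we obtain
\begin{equation}\label{Grad}
\chi(x,t)\big(R(t)-|x|\big)|\nabla v_k(x,t)|\le4\sigma_0b(T).
\end{equation}
Both $\chi$ and $R-|x|$ are positive at $(x_1,t_1)$. Hence $\nabla v_k$ is bounded, uniformly in $k$, in a fixed neighborhood of this point.

\smallskip
The functions $v_{0,k}$ are uniformly bounded from above. For large $k$, they are also uniformly bounded from below in $B(0,\delta)$, by \eqref{Ball}. Since $|x_1|<t_1$, Lemma~\ref{Lem1} shows that $v_k$ is uniformly bounded near $(x_1,t_1)$. By \eqref{Grad}, the equation \eqref{Eqv} is uniformly parabolic there. The interior H\"older estimate for the gradient and the Schauder estimates (see~\cite[Chapters~IV--VI]{LSU}) then bound all the derivatives of $v_k$ in a smaller neighborhood. A subsequence of $(v_k)$ thus converges there to a smooth function, whose exponential is $u$ by \eqref{Conv}.
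\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
We extend $\psi$ to $\R^n$ by composing it with the nearest point projection onto $\overline\Omega$. This does not change $\omega_\psi$. If \eqref{Eq3} holds, then Theorem~\ref{Th2} applies with $g=\one_\Omega$ at every point of $D_\Omega$, so $u$ is positive and smooth in $D_\Omega$.

If $\psi$ is only continuous, we choose smooth functions $\psi_\varepsilon$ such that $|\psi-\psi_\varepsilon|\le\varepsilon$ in $\overline\Omega$. The corresponding solutions $u_\varepsilon$ are positive and smooth in $D_\Omega$. Since the equation is homogeneous of degree one, \eqref{Eq2} gives $e^{-\varepsilon}u_\varepsilon\le u\le e^\varepsilon u_\varepsilon$. Hence $\log u_\varepsilon$ converges uniformly in $D_\Omega$ to a continuous representative of $\log u$.
\end{proof}

\section{Proofs of Theorems~\ref{Th3} and~\ref{Th4}}\label{Sec3}

In this section, $s^{1/3}$ denotes the real cube root of $s\in\R$. We start by constructing a subsolution and a supersolution which meet along an expanding sphere. Given $r_0>0$, we write
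$$\varrho(x,t):=r_0+t-|x|\qquad\text{and}\qquad z(t):=-(n-1)\log(1+t/r_0).$$

\begin{lemma}\label{Lem2}
Let $r_0,\lambda>0$, $\beta(t):=((\lambda/4)^3-36t)^{1/3}$, and $\tau_0>0$ be such that $\beta(\tau_0)>0$. Define
$$v^+:=z+\max\big(\lambda\varrho^{1/3},\beta\varrho^{1/3}\big)\quad\text{and}\quad v^-:=z+\min\big(\lambda\varrho^{1/3},\beta\varrho^{1/3}\big).$$
Then there exists $\ell\in(0,r_0/4)$ such that $\cP v^-<0<\cP v^+$ at all points where $0\le t\le\tau_0$ and $0<|\varrho|\le\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
Let $V:=z(t)+\gamma(t)\varrho^{1/3}$, where $\gamma$ is either $\lambda$ or $\beta$. For $\varrho\ne0$, the first two radial derivatives of $V$ are $-Q$ and $-\frac29\gamma\varrho^{-5/3}$, where $Q:=\frac13\gamma|\varrho|^{-2/3}$. Therefore
\begin{align*}
\cP V&=\frac{d\gamma}{dt}\varrho^{1/3}+\frac{2\gamma\varrho^{-5/3}}{9(1+Q^2)^{3/2}}+\Big(Q-\frac{Q^2}{\sqrt{1+Q^2}}\Big)\\
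&\qquad+(n-1)\Big(\frac{Q}{|x|\sqrt{1+Q^2}}-\frac1{r_0+t}\Big).
\end{align*}
As $\varrho\to0$, the last two terms are $O(|\varrho|^{2/3})$ and $O(|\varrho|)$, respectively. It follows that
$$\cP V=\Big(\frac{d\gamma}{dt}+\frac6{\gamma^2}\Big)\varrho^{1/3}+O\big(|\varrho|^{2/3}\big)$$
uniformly in $t\in[0,\tau_0]$. The coefficient of $\varrho^{1/3}$ equals $6/\lambda^2$ if $\gamma=\lambda$ and $-6/\beta^2$ if $\gamma=\beta$. The function $v^+$ corresponds to $\gamma=\lambda$ where $\varrho>0$ and to $\gamma=\beta$ where $\varrho<0$. The opposite holds for $v^-$. This gives the required signs for small $|\varrho|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
We may assume that $\overline{B(0,2r_0)}\subset\Omega$ for some $r_0>0$. We take
$$\psi(x):=\frac\lambda2\big(r_0-|x|\big)^{1/3},$$
which satisfies $\omega_\psi(r)\le\lambda r^{1/3}$. Let $v_k$ be as in Section~\ref{Sec2}, and $v^\pm$, $\tau_0$, and $\ell$ be as in Lemma~\ref{Lem2}. For $0<\tau\le\min(\tau_0,r_0/4)$, we consider the shell
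$$N:=\big\{(x,t):\ 0\le t\le\tau\text{ and }|\varrho(x,t)|\le\ell\big\}\subset B(0,3r_0/2)\times[0,\tau].$$
At $t=0$, we have $v^-\le\psi\le v^+$, and both gaps are at least $\lambda\ell^{1/3}/4$ where $|\varrho|=\ell$. Moreover,
$$\varepsilon_k:=\sup_{B(0,2r_0)}|v_{0,k}-\psi|\longrightarrow0\qquad\text{as }k\to\infty.$$
If $\tau$ is small, then Lemma~\ref{Lem1} with $\delta=\sqrt t$ gives
$$|v_k(x,t)-\psi(x)|\le\varepsilon_k+\omega_\psi(\sqrt t+t)+(n+1)\sqrt t+t\qquad\text{in }N.$$
We can therefore fix $\tau>0$ such that $v^--\varepsilon_k\le v_k\le v^++\varepsilon_k$ on the parabolic boundary of $N$ for all $k$.

\smallskip
Consider a maximum point of $v_k-v^+$ in $N$. It does not lie on $\{\varrho=0\}$, since there $v^+$ decreases with infinite slope in the outward radial direction while $v_k$ is smooth. By Lemma~\ref{Lem2}, it does not lie in $\{t>0,\ 0<|\varrho|<\ell\}$ either. It thus belongs to the parabolic boundary, and so $v_k\le v^++\varepsilon_k$ in $N$. The same argument, with the inward radial direction, gives $v_k\ge v^--\varepsilon_k$ in $N$.

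\smallskip
By \eqref{Conv} and Theorem~\ref{Th1}, we conclude that $v^-\le\log u\le v^+$ in $N$. Hence, for every $t\in[0,\tau]$, we have $\log u=z(t)$ where $\varrho=0$ and $|\log u-z(t)|\ge\beta(\tau_0)|\varrho|^{1/3}$ where $|\varrho|\le\ell$. So $u(\cdot,t)$ is not H\"older continuous with any exponent $\alpha>1/3$ near the sphere $\{|x|=r_0+t\}\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
If $y\in\Omega\cap H$, then $|x_0+t\nu-y|<t$ as soon as $2t\langle y-x_0,\nu\rangle>|y-x_0|^2$. This proves the first assertion.

Since $x_0\notin\overline{\Omega\cap H}$, there exists $\phi\in C^\infty(\R^n)$ which equals $1$ near $x_0$ and vanishes on $\Omega\cap H$. Since $\Omega$ is of class $C^2$, there exists $\delta>0$ such that $B(x_0-\delta\nu,\delta)\subset\Omega\cap\{\phi=1\}$. We set
$$E:=\delta+(1+n/\delta)T\qquad\text{and}\qquad\psi:=(2E+1)\phi.$$
Let $t\in(0,T]$. Then $u_0=e^{2E+1}$ in $B(x_0-\delta\nu,\delta)$. Moreover, $u_0\le1$ in the ball $B(x_0+(t+\delta)\nu,t+\delta)$, which is contained in $H$. We apply Lemma~\ref{Lem1} to $v_k$ at the centers of these two balls, with $\delta'<\delta$ in place of $\delta$. Letting $k\to\infty$ by means of \eqref{Conv}, and then $\delta'\to\delta$, we obtain
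\begin{align*}
u(\cdot,t)&\ge e^{E+1}&&\text{almost everywhere in }B(x_0-\delta\nu,\delta+t),\\
u(\cdot,t)&\le e^{E}&&\text{almost everywhere in }B(x_0+(t+\delta)\nu,\delta).
\end{align*}
These last two balls are tangent at $x_0+t\nu$. Hence no representative of $u(\cdot,t)$ is continuous at that point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM1} F. Andreu, V. Caselles, and J. M. Maz\'on, \emph{The Cauchy problem for a strongly degenerate quasilinear equation}, J. Eur. Math. Soc. \textbf{7} (2005), 361--393.

\bibitem{ACM2} F. Andreu, V. Caselles, and J. M. Maz\'on, \emph{Some regularity results on the `relativistic' heat equation}, J. Differential Equations \textbf{245} (2008), 3639--3663.

\bibitem{ACMM} F. Andreu, V. Caselles, J. M. Maz\'on, and S. Moll, \emph{Finite propagation speed for limited flux diffusion equations}, Arch. Ration. Mech. Anal. \textbf{182} (2006), 269--297.

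\bibitem{AndClu} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. \textbf{58} (2009), 351--380.

\bibitem{Aro} D. G. Aronson, \emph{Regularity properties of flows through porous media: a counterexample}, SIAM J. Appl. Math. \textbf{19} (1970), 299--307.

\bibitem{BerDal} M. Bertsch and R. Dal Passo, \emph{Hyperbolic phenomena in a strongly degenerate parabolic equation}, Arch. Rational Mech. Anal. \textbf{117} (1992), 349--387.

\bibitem{Bre} Y. Brenier, \emph{Extended Monge--Kantorovich theory}, Optimal Transportation and Applications, Lecture Notes in Math., vol. 1813, Springer, Berlin, 2003, 91--121.

\bibitem{Caf} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. I. Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

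\bibitem{CCCSS1} J. Calvo, J. Campos, V. Caselles, O. S\'anchez, and J. Soler, \emph{Flux-saturated porous media equations and applications}, EMS Surv. Math. Sci. \textbf{2} (2015), 131--218.

\bibitem{CCCSS2} J. Calvo, J. Campos, V. Caselles, O. S\'anchez, and J. Soler, \emph{Qualitative behaviour for flux-saturated mechanisms: travelling waves, waiting time and smoothing effects}, J. Eur. Math. Soc. \textbf{19} (2017), 441--472.

\bibitem{CCM} J. A. Carrillo, V. Caselles, and S. Moll, \emph{On the relativistic heat equation in one space dimension}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1395--1423.

\bibitem{ConFin} P. Concus and R. Finn, \emph{On capillary free surfaces in a gravitational field}, Acta Math. \textbf{132} (1974), 207--223.

\bibitem{IshLio} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

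\bibitem{Kru} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr., vol. 23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{McCPue} R. J. McCann and M. Puel, \emph{Constructing a relativistic heat flow by transport time steps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2539--2580.

\bibitem{Ros} P. Rosenau, \emph{Tempered diffusion: a transport process with propagating fronts and inertial delay}, Phys. Rev. A \textbf{46} (1992), R7371--R7374.

\bibitem{Vet} J. V\'etois, \emph{Convergence result and blow-up examples for the Guan--Li mean curvature flow on warped product spaces}, Comm. Anal. Geom. \textbf{29} (2021).

\end{thebibliography}

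\end{document}
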